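\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{satz}{Theorem}[section]
\newtheorem{definition}[satz]{Definition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{bemerkung}[satz]{Remark}
\newtheorem{notation}[satz]{Notation}
\newenvironment{proof}{\par\noindent{\it Proof:}\hspace{7pt}}
{\hfill\hbox{\vrule width 7pt depth 0pt height 7pt}\par\vspace{10pt}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\muAC}{\mu_{\mathrm{AC}}}

\begin{document}

\title{Joule's Law and the AC--Conductivity Measure of Free Fermions in
Disordered Media: A Short Proof}
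\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru, de Siqueira Pedra and Hertling showed that free lattice fermions in a
random potential obey Joule's law in macroscopic, time-- and
space--dependent electric fields, and that the heat they produce is described
by a deterministic AC--conductivity measure. We give a short and
self--contained proof. Each energy increment is exactly the squared field
strength times a one--particle trace. Per unit volume, this trace is an
ergodic Riemann sum of a function that remains continuous when the field
strength and the lattice spacing are set to zero. The weak--field and
macroscopic limits can therefore be taken in one step, without remainder
estimates or decay bounds. The same argument gives Ohm's law.
\end{abstract}

\tableofcontents

\section{Introduction}

The conductivity measure of the Anderson model goes back to Klein, Lenoble and
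M\"uller \cite{KLM}, and was extended to positive temperatures in \cite{KM1}.
In these works the electric field is constant in space, and observables are
defined from the outset by the trace per unit volume. The energy absorbed in
that setting is computed in \cite{KM2}.

Bru, de Siqueira Pedra and Hertling \cite{OhmIII} reached such a measure from
the heat production of an infinite Fermi gas. The gas starts in thermal
equilibrium and is driven by a vector potential $\eta\bA(t,x/l)$, where $\bA$
is smooth and compactly supported. Their main theorem concerns the limit
$\eta\to0$, $l\to\infty$ of the energy increments divided by $\eta^2$ and by
the volume. Almost surely these limits exist and are given by Joule's law at
all times. Once the field $E_\bA=-\partial_t\bA$ is off, the heat density is
\begin{equation}\label{intro}
\mathbf{s}(t)=\frac12\int_{\R^d}\dd^dx\int_{\R\setminus\{0\}}
\muAC(\dd\nu)\,|\hat E_\bA(\nu,x)|^2
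\end{equation}
for a deterministic positive measure $\muAC$. The statement in \cite{OhmIII}
allows polynomial growth of $\muAC$ and an extra term at zero frequency. Both
are excluded in \cite{OhmIV}.

The difficulty lies in the double limit. The proof in \cite{OhmIII} starts
from expansions in $\eta$ with remainders of order $\eta^3l^d$, which are
obtained in \cite{OhmI,OhmII} from tree--decay bounds on multi--commutators.
It continues with a decomposition of complex--time correlation functions, four
successive approximations, and an extension of the Akcoglu--Krengel ergodic
theorem. The simplest earlier proof known to us is that of Bru and de Siqueira
Pedra \cite{BP}. It also covers interacting fermions, and it rests on the
Lieb--Robinson bounds for multi--commutators of \cite{BPLR}.

We show that for free fermions continuity is enough. There are three steps.
First, Duhamel's formula writes each energy increment \emph{exactly} as
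$\eta^2\,\Tr B$ for a one--particle operator $B$. Second, translation
covariance gives
\begin{equation}\label{idea}
l^{-d}\,\Tr B=l^{-d}\sum_{y\in\mathbb{Z}^d}g(\eta,l^{-1},l^{-1}y,\theta_y\omega)\ ,
\end{equation}
where $\theta_y\omega$ is the shifted disorder. Here
$g(\eta,\varepsilon,x,\omega)$ is the diagonal entry of $B$ at the origin when
the potential is $\eta\bA(t,x+\varepsilon\,\cdot)$. This function is
continuous up to and including $\eta=\varepsilon=0$, because products of
bounded, strongly continuous operator families are strongly continuous. Third,
the law of large numbers shows that (\ref{idea}) tends to
$\int\E[g(0,0,x,\cdot)]\,\dd^dx$. At $\eta=\varepsilon=0$ the field is
homogeneous and the dynamics is unperturbed, so the integrand is a Kubo
formula.

The ingredients have precedents. Trace asymptotics by freezing slowly varying
coefficients go back to Kac, Murdock and Szeg\H{o} \cite{KMS}. Adding
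$\varepsilon=0$ to the parameter space is the idea behind Connes' tangent
groupoid \cite{Connes}, and covariant operator families are standard in
transport theory \cite{BES}. Lemma \ref{ergodic} is a lattice form of the mean
value property used in stochastic two--scale convergence \cite{ZP}. Formula
(\ref{exact}) for $\mathfrak{I}_\pp$ is a one--particle form of the work
identity of \cite{PW,OhmI}. Finally, we construct $\muAC$ by the spectral
theorem as in \cite{KLM,KM1}, whereas \cite{OhmIII} uses passivity and the
Bochner--Schwartz theorem. Our contribution is the reduction of the double
limit to (\ref{idea}). No result of the papers just cited is used in the
proofs.

The main statements are Theorems \ref{joule} (Joule's law) and \ref{measure}
(AC--conductivity measure), which give \cite[Theorems 4.1 and 4.3]{OhmIII}.
Remarks \ref{sign} and \ref{volume} fix a sign and a constant factor in the
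conventions of that paper. We also obtain its Theorems 3.1 (transport
coefficients) and 3.4 (Ohm's law). We do not discuss its CCR algebra of current
fluctuations, which plays no role in these results. The plan is the following:
\begin{itemize}
\item Section \ref{setup} describes the model.
\item Section \ref{secohm} introduces the transport coefficients and states
Ohm's law.
\item Section \ref{secjoule} states Joule's law and derives (\ref{intro}) from
it.
\item Section \ref{proofs} contains the three steps above.
\end{itemize}

\begin{notation}[Matrix entries and typical disorder]\mbox{}\newline
The entries of an operator $B$ in the canonical basis of
$\ell^2(\mathbb{Z}^d)$ are written $B(y,z)$. Throughout, $\tilde\Omega$ is the
set of full measure given by Lemma \ref{ergodic}. It depends only on the law
of the disorder.
\end{notation}

\section{Setup of the Problem}\label{setup}

The model is that of \cite{OhmIII}. We fix a dimension $d\in\mathbb{N}$, an
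inverse temperature $\beta>0$ and a disorder strength $\lambda\ge0$.

\subsection{Anderson Tight--Binding Model}

Let $\fL:=\mathbb{Z}^d$, with unit vectors $e_1,\dots,e_d$. The compact
metrizable space $\Omega:=[-1,1]^\fL$ carries the product of copies of an
arbitrary probability measure on $[-1,1]$. The expectation is $\E$, and
$(\theta_y\omega)(z):=\omega(y+z)$. On $\ell^2(\fL)$, let $V_\omega$ be
multiplication by $\omega$, let $(T_k\psi)(y):=\psi(y+e_k)$, and set
\[
\Delta_\dd:=\sum_{k=1}^d(2-T_k-T_k^*)\ ,\qquad
h:=\Delta_\dd+\lambda V_\omega\ ,\qquad j_k:=i(T_k-T_k^*)\ .
\]
Then $-\lambda\le h\le4d+\lambda$. The Fermi operator is $f:=F(h)$, where
$F(\kappa):=(1+\ee^{\beta\kappa})^{-1}$. Like $h$, it is a real symmetric
matrix. For a random operator $B$ we put $\cT(B):=\E[B(0,0)]$.

\subsection{Coupling to Electromagnetic Fields}\label{fields}

Let $\bA\in\mathbf{C}_0^\infty:=C_0^\infty(\R\times\R^d;\R^d)$ vanish for
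$t\le t_0$ and for $t\ge t_1$. Its electric field is
$E_\bA:=-\partial_t\bA$. The coupling to the lattice is
\begin{equation}\label{peierls}
\Delta_\dd^{(\bA)}(y,z):=\ee^{i\phi_t^\bA(y,z)}\Delta_\dd(y,z)\ ,\quad
\phi_t^\bA(y,z):=\int_0^1\langle\bA(t,y+\alpha(z-y)),z-y\rangle\,\dd\alpha\ .
\end{equation}
For $\eta\in\R$ and $l\ge1$ the system is driven by $\eta\bA_l$, where
$\bA_l(t,x):=\bA(t,l^{-1}x)$. Its Hamiltonian and unitary propagator are given
by
\[
h_t:=\Delta_\dd^{(\eta\bA_l)}+\lambda V_\omega\ ,\qquad
\partial_tU_{t,s}=-ih_tU_{t,s}\ ,\qquad U_{s,s}=\mathbf{1}\qquad(s,t\in\R)\ .
\]
We write $Q:=[-1,1]^d$ and $\Lambda_l:=\fL\cap lQ$.

\subsection{States and Observables}

Let $a_y$, $y\in\fL$, generate the CAR algebra over $\ell^2(\fL)$. A
finite--rank operator $b$ defines the observable
$\dd\Gamma(b):=\sum_{y,z}b(y,z)a_y^*a_z$, and $\dd\Gamma$ preserves
commutators. The unperturbed dynamics acts by
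$\tau_s(\dd\Gamma(b))=\dd\Gamma(\ee^{ish}b\,\ee^{-ish})$. Its KMS state
$\varrho$ at inverse temperature $\beta$, and the driven state $\rho_t$ at time
$t\ge t_0$, are the gauge--invariant quasi--free states with
\begin{equation}\label{states}
\varrho(\dd\Gamma(b))=\Tr(fb)\ ,\qquad\rho_t(\dd\Gamma(b))=\Tr(f_tb)\ ,\qquad
f_t:=U_{t,t_0}fU_{t_0,t}\ .
\end{equation}

\section{Transport Coefficients and Ohm's Law}\label{secohm}

\subsection{Macroscopic Transport Coefficients}

To the bond $(y,y+e_k)$ belong the observables
\[
I_{y,k}:=i(a_y^*a_{y+e_k}-a_{y+e_k}^*a_y)\ ,\qquad
P_{y,k}:=a_y^*a_{y+e_k}+a_{y+e_k}^*a_y\ .
\]
The paramagnetic and diamagnetic coefficients of the box $\Lambda_l$ are the
$d\times d$ matrices
\begin{align*}
\{\Xi_{\pp,l}(t)\}_{k,q}&:=\frac1{|\Lambda_l|}\sum_{y,z\in\Lambda_l}
\int_0^t\varrho\big(i[I_{y,k},\tau_s(I_{z,q})]\big)\,\dd s\ ,\\
\{\Xi_{\dd,l}\}_{k,q}&:=\frac{\delta_{k,q}}{|\Lambda_l|}
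\sum_{y\in\Lambda_l}\varrho(P_{y,k})\ .
\end{align*}
Their limits will be expressed through
\begin{equation}\label{sigma}
\sigma_\pp(t):=\int_0^t\cT\big(j_1\ee^{-ish}\,i[f,j_1]\,\ee^{ish}\big)\,\dd s\ ,
\qquad\sigma_\dd:=2\,\E[f(e_1,0)]\in[-2,2]\ .
\end{equation}
The law of $h$ is invariant under permutations and reflections of the axes.
The reflection of the $k$th axis reverses $j_k$ and fixes $j_q$ for $q\ne k$.
Hence
\begin{equation}\label{isotropy}
\cT\big(j_q\ee^{-ish}\,i[f,j_k]\,\ee^{ish}\big)=\delta_{k,q}\,\sigma_\pp'(s)\ ,
\qquad\cT\big((T_k+T_k^*)f\big)=\sigma_\dd\ .
\end{equation}

\begin{satz}[Macroscopic transport coefficients]\label{coeff}\mbox{}\newline
Let $\omega\in\tilde\Omega$. As $l\to\infty$:\newline
\emph{(p)} $\Xi_{\pp,l}(t)\to\sigma_\pp(t)\,\mathrm{Id}_{\R^d}$, uniformly for
$t$ in compact sets.\newline
\emph{(d)} $\Xi_{\dd,l}\to\sigma_\dd\,\mathrm{Id}_{\R^d}$.\newline
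The expectations $\E[\Xi_{\pp,l}(t)]$ and $\E[\Xi_{\dd,l}]$ have the same
limits.
\end{satz}

\begin{proof}
See Section \ref{proofohm}.
\end{proof}

Thus $\sigma_\pp(t)\mathrm{Id}_{\R^d}$ and $\sigma_\dd\mathrm{Id}_{\R^d}$ are
the coefficients $\mathbf{\Xi}_\pp(t)$ and $\mathbf{\Xi}_\dd$ of \cite{OhmIII}.
The currents that they assign to a potential $\bA$ are
\begin{equation}\label{currents}
J_\pp(t,x):=\int_{t_0}^t\sigma_\pp(t-s)E_\bA(s,x)\,\dd s\ ,\qquad
J_\dd(t,x):=\sigma_\dd\int_{t_0}^tE_\bA(s,x)\,\dd s\ .
\end{equation}

\subsection{Classical Ohm's Law}

Here we use the potential $\bar\bA(t,x):=\mathcal{A}_t\mathbf{1}_Q(x)\vec w$,
where $\vec w\in\R^d$ and $\mathcal{A}\in C_0^\infty(\R;\R)$ vanishes for
$t\le t_0$. Put $\mathcal{E}_t:=-\partial_t\mathcal{A}_t$. The field adds to
$I_{y,k}$ the diamagnetic current
\[
I_{y,k}^{\dd}:=i\big(\ee^{i\eta\phi_t^{\bar\bA_l}(y,y+e_k)}-1\big)
a_y^*a_{y+e_k}+\text{h.c.}
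\]
The $k$th components of the current densities $\mathbb{J}_{\mathrm{th}}$,
$\mathbb{J}_\pp(t)$ and $\mathbb{J}_\dd(t)$ are the averages over
$y\in\Lambda_l$ of $\varrho(I_{y,k})$, $(\rho_t-\varrho)(I_{y,k})$ and
$\rho_t(I_{y,k}^\dd)$, respectively.

\begin{satz}[Classical Ohm's law]\label{ohm}\mbox{}\newline
For all $\omega\in\tilde\Omega$, all $\vec w$ and $\mathcal{A}$ as above and
all $t\ge t_0$, one has $\mathbb{J}_{\mathrm{th}}=0$ and
\[
\lim_{l\to\infty}\partial_\eta\mathbb{J}_\pp(t)\big|_{\eta=0}
=\vec w\int_{t_0}^t\sigma_\pp(t-s)\mathcal{E}_s\,\dd s\ ,\qquad
\lim_{l\to\infty}\partial_\eta\mathbb{J}_\dd(t)\big|_{\eta=0}
=\vec w\,\sigma_\dd\int_{t_0}^t\mathcal{E}_s\,\dd s\ .
\]
\end{satz}

\begin{proof}
See Section \ref{proofohm}.
\end{proof}

\begin{bemerkung}[Sign of the diamagnetic terms]\label{sign}\mbox{}\newline
In \cite[Section 3.1]{OhmIII}, $P_{y,k}$ has the opposite sign and
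$I_{y,k}^\dd$ has the conjugate phase. This reverses both sides of the
diamagnetic statements in Theorems \ref{coeff} and \ref{ohm}. In Joule's law
the sign of $\sigma_\dd$ is forced by (\ref{peierls}). It is the one in
(\ref{sigma}), which agrees with the explicit formula for $\sigma_\dd$ in
\cite[Section 4.3]{OhmIII}.
\end{bemerkung}

\section{AC--Conductivity Measure From Joule's Law}\label{secjoule}

\subsection{Energy Densities}

Let $\bA\in\mathbf{C}_0^\infty$, and let $\mathrm{P}_L$ be the projection onto
$\ell^2(\Lambda_L)$. The internal energy in $\Lambda_L$ is
$H_L:=\dd\Gamma(\mathrm{P}_Lh\mathrm{P}_L)$, and the potential energy due to
the field is $W_t:=\dd\Gamma(h_t-h)$. For $t\ge t_0$, the heat, the potential
energy, and the paramagnetic and diamagnetic energies are
\begin{align*}
\mathbf{S}(t)&:=\lim_{L\to\infty}(\rho_t-\varrho)(H_L)\ ,&
\mathbf{P}(t)&:=\rho_t(W_t)\ ,\\
\mathfrak{I}_\pp(t)&:=\lim_{L\to\infty}(\rho_t-\varrho)(H_L+W_t)\ ,&
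\mathfrak{I}_\dd(t)&:=\varrho(W_t)\ .
\end{align*}
The limits exist by Lemma \ref{traces}. The corresponding densities are
\begin{equation}\label{densities}
(\mathbf{s},\mathbf{p},\mathfrak{i}_\pp,\mathfrak{i}_\dd)(t):=
\lim_{(\eta,l^{-1})\to(0,0)}\frac1{\eta^2l^d}\,
(\mathbf{S},\mathbf{P},\mathfrak{I}_\pp,\mathfrak{I}_\dd)(t)\ .
\end{equation}

\begin{bemerkung}[Volume normalization]\label{volume}\mbox{}\newline
In \cite{OhmIII} the energies are divided by $\eta^2|\Lambda_l|$. Since
$|\Lambda_l|/l^d\to2^d$, this multiplies all four densities by $2^{-d}$, a
factor omitted from the formulas of \cite[Theorem 4.1]{OhmIII}. With $l^d$
those formulas hold as written. In \cite[Theorem 4.3]{OhmIII} the factor is
absorbed by the measure.
\end{bemerkung}

\subsection{Classical Joule's Law}

\begin{satz}[Classical Joule's law]\label{joule}\mbox{}\newline
Let $\omega\in\tilde\Omega$, $\bA\in\mathbf{C}_0^\infty$ and $t\ge t_0$. The
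four limits (\ref{densities}) exist, both as joint limits and as iterated
limits $\lim_{\eta\to0}\lim_{l\to\infty}$, and
\begin{align*}
\mathrm{(p)}&&\mathfrak{i}_\pp(t)&=\int_{\R^d}\dd^dx\int_{t_0}^t\dd s\,
\langle E_\bA(s,x),J_\pp(s,x)\rangle\ ,\\
\mathrm{(d)}&&\mathfrak{i}_\dd(t)&=\int_{\R^d}\dd^dx\int_{t_0}^t\dd s\,
\langle E_\bA(s,x),J_\dd(s,x)\rangle\ ,\\
(\mathbf{Q})&&\mathbf{s}(t)&=\mathfrak{i}_\pp(t)-\int_{\R^d}\dd^dx
\int_{t_0}^t\dd s\,\langle E_\bA(s,x),J_\pp(t,x)\rangle\ ,\\
(\mathbf{P})&&\mathbf{p}(t)&=\mathfrak{i}_\dd(t)+\int_{\R^d}\dd^dx
\int_{t_0}^t\dd s\,\langle E_\bA(s,x),J_\pp(t,x)\rangle\ .
\end{align*}
\end{satz}

\begin{proof}
See Section \ref{proofjoule}.
\end{proof}

\subsection{AC--Conductivity Measure}

We use the convention
$\hat E_\bA(\nu,x):=\int_\R\ee^{-i\nu s}E_\bA(s,x)\,\dd s$.

\begin{satz}[AC--conductivity measure]\label{measure}\mbox{}\newline
There is a deterministic, even, positive measure $\muAC$ on
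$\R\setminus\{0\}$, of mass at most $\beta/2$ and carried by
$|\nu|\le4d+2\lambda$, such that
\begin{equation}\label{cosine}
\sigma_\pp(t)=\int(\cos(t\nu)-1)\,\muAC(\dd\nu)\ ,\qquad t\in\R\ .
\end{equation}
For all $\omega\in\tilde\Omega$ and $\bA\in\mathbf{C}_0^\infty$, one has
$\mathbf{s}(t)\ge0$ for $t\ge t_0$, and
\[
\mathbf{s}(t)=\mathfrak{i}_\pp(t)=\frac12\int_{\R^d}\dd^dx
\int_{\R\setminus\{0\}}\muAC(\dd\nu)\,|\hat E_\bA(\nu,x)|^2
\qquad\text{for }t\ge t_1\ .
\]
\end{satz}

\begin{proof}
Consider the $*$--algebra of random operators generated by $\mathbf{1}$, $h$
and $j_1$. Translation invariance of the disorder gives, for $B,C$ in this
algebra,
\[
\cT(BC)=\sum_y\E[B(0,y)C(y,0)]=\sum_y\E[B(-y,0)C(0,-y)]=\cT(CB)\ .
\]
Left and right multiplication by $h$ therefore define commuting self--adjoint
operators on the Hilbert space obtained from the form $\cT(B^*C)$. Both lie
between $-\lambda$ and $4d+\lambda$. Let $m$ be their joint spectral measure in
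the vector $j_1$. It is a positive measure on $[-\lambda,4d+\lambda]^2$ of mass
$\cT(j_1^2)=2$, and
\[
\cT\big(j_1G_1(h)j_1G_2(h)\big)=\int G_1(\kappa)G_2(\kappa')\,
m(\dd\kappa,\dd\kappa')
\]
for polynomials $G_1,G_2$, hence for continuous functions. By cyclicity of
$\cT$, $m$ is symmetric in $\kappa,\kappa'$. So (\ref{sigma}) gives
\[
\sigma_\pp'(s)=\int i\big(F(\kappa)-F(\kappa')\big)\ee^{-is(\kappa-\kappa')}\,\dd m
=\int\big(F(\kappa)-F(\kappa')\big)\sin\big(s(\kappa-\kappa')\big)\,\dd m\ .
\]
Define $\muAC$ as the image, under $\nu=\kappa-\kappa'$, of the measure
\[
\frac{F(\kappa')-F(\kappa)}{\kappa-\kappa'}\,m(\dd\kappa,\dd\kappa')
\qquad\text{on }\{\kappa\ne\kappa'\}\ .
\]
The density is symmetric and lies in $[0,\beta/4]$, because
$-\beta/4\le F'\le0$. This gives the stated properties of $\muAC$. Also
$\sigma_\pp'(s)=-\int\nu\sin(s\nu)\,\muAC(\dd\nu)$, which integrates to
(\ref{cosine}).

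In particular $\sigma_\pp$ is even, and Theorem \ref{joule} (p), ($\mathbf{Q}$)
can be written symmetrically as
\begin{multline*}
\mathbf{s}(t)=\frac12\int_{\R^d}\dd^dx\int_{t_0}^t\dd s\int_{t_0}^t\dd s'\,
\langle E_\bA(s,x),E_\bA(s',x)\rangle\\
\times\big(\sigma_\pp(s-s')-\sigma_\pp(t-s)-\sigma_\pp(t-s')\big)\ .
\end{multline*}
By (\ref{cosine}), the last factor is the $\muAC$--integral of the real part of
$(\ee^{-i\nu s}-\ee^{-i\nu t})(\ee^{i\nu s'}-\ee^{i\nu t})$. Hence
\[
\mathbf{s}(t)=\frac12\int_{\R^d}\dd^dx\int\muAC(\dd\nu)\,
\Big|\int_{t_0}^t(\ee^{-i\nu s}-\ee^{-i\nu t})E_\bA(s,x)\,\dd s\Big|^2\ge0\ .
\]
For $t\ge t_1$ we have $\int_{t_0}^tE_\bA(s,x)\,\dd s=-\bA(t,x)=0$. The inner
integral is then $\hat E_\bA(\nu,x)$, and ($\mathbf{Q}$) reduces to
$\mathbf{s}(t)=\mathfrak{i}_\pp(t)$.
\end{proof}

This is \cite[Theorem 4.3]{OhmIII}, with a finite measure and with the constant
$D$ of its zero--frequency term equal to zero. Up to normalization, $\muAC$ is
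the measure of \cite{KM1} with the atom at $\nu=0$ removed.

\section{Technical Proofs}\label{proofs}

Section \ref{secergodic} proves a limit formula for traces, and Section
\ref{sectraces} writes the energies as traces. Together they give Joule's law
in Section \ref{proofjoule}, and the results of Section \ref{secohm} in Section
\ref{proofohm}.

\subsection{Ergodic Riemann Sums}\label{secergodic}

For a bounded function $g$ on $\R^d\times\Omega$ that vanishes for
$x\notin[-R,R]^d$, and for $l\ge1$, put
\begin{equation}\label{riemann}
M_l^\omega(g):=l^{-d}\sum_{y\in\fL}g(l^{-1}y,\theta_y\omega)\ ,\qquad
\text{so that}\quad|M_l^\omega(g)|\le(2R+1)^d\|g\|_\infty\ .
\end{equation}

\begin{lemma}[Law of large numbers]\label{ergodic}\mbox{}\newline
There is a measurable set $\tilde\Omega\subset\Omega$ of full measure such
that, for all $\omega\in\tilde\Omega$ and all continuous, compactly supported
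$g$ on $\R^d\times\Omega$,
\[
\lim_{l\to\infty}M_l^\omega(g)=\int_{\R^d}\E[g(x,\cdot)]\,\dd^dx\ .
\]
\end{lemma}

\begin{proof}
For each $R\in\mathbb{N}$, fix a continuous, compactly supported function on
$\R^d$ that equals $1$ on $[-R,R]^d$. By the Stone--Weierstrass theorem, every
$g$ is a uniform limit of one such cutoff times polynomials in $x$ and in the
coordinates of $\omega$. By (\ref{riemann}), it thus suffices to prove almost
sure convergence for each of countably many products
$g=\varphi(x)\gamma(\omega)$. Here $\varphi$ is continuous with compact
support, and $\gamma$ is a monomial in finitely many coordinates of $\omega$.

For such $g$, $\E[M_l^\omega(g)]$ is a Riemann sum for the claimed limit. The
sum in (\ref{riemann}) has $\mathcal{O}(l^d)$ bounded terms, each independent
of all but a bounded number of the others. So $M_l^\omega(g)$ has variance
$\mathcal{O}(l^{-d})$. Chebyshev's inequality and the Borel--Cantelli lemma
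give almost sure convergence along $l=n^2$. For $n^2\le l<(n+1)^2$ and
$n\to\infty$, we have $l/n^2\to1$ and
$\sup_y|\varphi(y/l)-\varphi(y/n^2)|\to0$. Hence
$M_l^\omega(g)-M_{n^2}^\omega(g)\to0$ for every $\omega$.
\end{proof}

We now let operators depend on a parameter
\[
p=(\eta,\varepsilon,x,\omega)\in\R\times[0,1]\times\R^d\times\Omega\ .
\]
Think of $\varepsilon$ as the lattice spacing and of $x$ as the macroscopic
position of the site $0$.

\begin{definition}[Admissible families]\mbox{}\newline
A family $B=(B_p)$ of operators on $\ell^2(\fL)$ is admissible if:\newline
\emph{(i)} $\sup_p\|B_p\|<\infty$.\newline
\emph{(ii)} $B_{(\eta,\varepsilon,x,\omega)}(y+z,y+z')
=B_{(\eta,\varepsilon,x+\varepsilon y,\theta_y\omega)}(z,z')$ for all
$y,z,z'\in\fL$.\newline
\emph{(iii)} The map $p\mapsto B_p$ is strongly continuous at every point with
$\varepsilon=0$ and $x\notin\partial Q$.
\end{definition}

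The set $\partial Q$ is excluded only to allow the sharp boxes of Section
\ref{secohm}. Admissibility is preserved by sums, by products and by norm
limits that are uniform in $p$. By dominated convergence, it is also preserved
when a uniformly bounded family, norm continuous in time, is integrated over a
bounded time interval. If the entries of $B_p$ are uniformly bounded and vanish
for $|y-z|>1$, then (i) holds, and (iii) can be checked entry by entry.

\begin{proposition}[Limit of traces]\label{limit}\mbox{}\newline
Let $B$ be admissible, with $B_p(0,0)=0$ for $x$ outside a fixed bounded set.
For all $\omega\in\tilde\Omega$ and $\eta_0\in\R$,
\[
\lim_{(\eta,l^{-1})\to(\eta_0,0)}l^{-d}\sum_{y\in\fL}
B_{(\eta,l^{-1},0,\omega)}(y,y)
=\int_{\R^d}\cT\big(B_{(\eta_0,0,x,\cdot)}\big)\,\dd^dx\ .
\]
\end{proposition}

\begin{proof}
Put $g_{\eta,\varepsilon}(x,\omega):=B_p(0,0)$. By (ii), we have to show that
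$M_l^\omega(g_{\eta,1/l})$ tends to $\int\E[g_{\eta_0,0}(x,\cdot)]\,\dd^dx$.
Let $\zeta:\R^d\to[0,1]$ be continuous, compactly supported and equal to $1$
near $\partial Q$. By (iii), $(1-\zeta(x))g_{\eta,\varepsilon}(x,\omega)$ is
jointly continuous at every point with $\varepsilon=0$. Since $(x,\omega)$ can
be restricted to a compact set, $(1-\zeta)g_{\eta,\varepsilon}$ converges
uniformly to the continuous function $(1-\zeta)g_{\eta_0,0}$ as
$(\eta,\varepsilon)\to(\eta_0,0)$. So (\ref{riemann}) and Lemma \ref{ergodic}
prove the claim with $(1-\zeta)g$ in place of $g$. In the limit, $\zeta g$
contributes at most $\sup_p\|B_p\|\int\zeta$ to either side. As $\partial Q$ is
a compact null set, $\int\zeta$ can be made arbitrarily small.
\end{proof}

\subsection{Energies as Traces}\label{sectraces}

Fix $\bA\in\mathbf{C}_0^\infty$, or $\bA=\bar\bA$. For each $p$ and
$|y-z|=1$, set
\[
\phi_t(y,z):=\int_0^1\big\langle\bA\big(t,x+\varepsilon(y+\alpha(z-y))\big),
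z-y\big\rangle\,\dd\alpha=-\phi_t(z,y)\ .
\]
Define self--adjoint operators $v_t,u_t$ whose only non--zero entries are
\[
v_t(y,z):=\frac{1-\ee^{i\eta\phi_t(y,z)}}{\eta}\ ,\qquad
u_t(y,z):=\frac{1-\cos(\eta\phi_t(y,z))}{\eta^2}\ ,\qquad|y-z|=1\ .
\]
At $\eta=0$ these entries are extended by continuity, as $-i\phi_t$ and
$\phi_t^2/2$. Let $U_{t,s}$ be the propagator of $h_t:=h+\eta v_t$, and put
\begin{equation}\label{r}
r_t:=\int_{t_0}^tU_{t,s}\,i[f,v_s]\,U_{s,t}\,\dd s\ .
\end{equation}
At $p=(\eta,l^{-1},0,\omega)$, the operators $h_t$ and $U_{t,s}$ are those of
Section \ref{fields}.

\emph{All these families are admissible.} For $h$, $h_t$, $v_t$, $u_t$ and
$\dot v_t:=\partial_tv_t$, this is read off from the entries. It follows for
$f$ by uniform polynomial approximation of $F$ on $[-\lambda,4d+\lambda]$. It
follows for $U_{t,s}$ from the Dyson series, which converges uniformly in $p$
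because $\|h_t\|\le4d+\lambda$. Finally, (\ref{r}) gives it for $r_t$.

Row $0$ of $v_t$, $\dot v_t$ and $u_t$ vanishes for $x$ outside a bounded set
that is independent of $t,\eta,\varepsilon,\omega$. Hence Proposition
\ref{limit} applies to the three families
\begin{equation}\label{three}
\int_{t_0}^t\dot v_sr_s\,\dd s\ ,\qquad u_tf\ ,\qquad v_tr_t\ .
\end{equation}

\begin{lemma}[Exact formulas for the energies]\label{traces}\mbox{}\newline
At $p=(\eta,l^{-1},0,\omega)$ and for $t\ge t_0$, one has $f_t=f+\eta r_t$ and
\begin{equation}\label{exact}
\begin{gathered}
\mathfrak{I}_\pp(t)=\eta^2\,\Tr\int_{t_0}^t\dot v_sr_s\,\dd s\ ,\qquad
\mathfrak{I}_\dd(t)=\eta^2\,\Tr(u_tf)\ ,\\
\mathbf{P}(t)-\mathfrak{I}_\dd(t)=\mathfrak{I}_\pp(t)-\mathbf{S}(t)
=\eta^2\,\Tr(v_tr_t)\ .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
As $[h,f]=0$, we have
$\partial_s(U_{t,s}fU_{s,t})=-\eta\,U_{t,s}\,i[f,v_s]\,U_{s,t}$. Integration
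over $[t_0,t]$ gives $f_t=f+\eta r_t$. The operators $v_s$ live in one finite
box and are smooth in $s$. So $r_t$ is trace class and continuously
differentiable in trace norm, with
\[
\dot r_t=i[f,v_t]-i[h_t,r_t]\ ,\qquad r_{t_0}=0\ .
\]
Since $\mathrm{P}_Lh\mathrm{P}_L\to h$ strongly, (\ref{states}) gives
\[
\mathbf{S}(t)=\eta\,\Tr(hr_t)\ ,\quad\mathfrak{I}_\pp(t)=\eta\,\Tr(h_tr_t)\ ,
\quad\mathbf{P}(t)=\eta\,\Tr(v_tf_t)\ ,\quad
\mathfrak{I}_\dd(t)=\eta\,\Tr(v_tf)\ .
\]
This proves the second line of (\ref{exact}). By cyclicity of the trace,
\[
\Tr(h_t\dot r_t)=i\,\Tr(h_t[f,v_t])=i\,\Tr([h_t,f]v_t)
=i\eta\,\Tr([v_t,f]v_t)=0\ .
\]
Thus $\partial_t\Tr(h_tr_t)=\eta\,\Tr(\dot v_tr_t)$, which gives the formula
for $\mathfrak{I}_\pp$. Finally, the matrix $f$ is symmetric and the symmetric
part of $v_t$ is $\eta u_t$. Hence $\Tr(v_tf)=\eta\,\Tr(u_tf)$.
\end{proof}

\subsection{Proof of Joule's Law}\label{proofjoule}

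Let $\omega\in\tilde\Omega$. By Lemma \ref{traces} and Proposition \ref{limit},
each of the four energies, divided by $\eta^2l^d$, converges as
$(\eta,l^{-1})\to(\eta_0,0)$, for every $\eta_0\in\R$. The case $\eta_0=0$ is
the joint limit (\ref{densities}). The cases $\eta_0\ne0$ show that the inner
limit in $\lim_{\eta\to0}\lim_{l\to\infty}$ exists, so the iterated limit
equals the joint one.

It remains to evaluate $\cT$ on the families (\ref{three}) at
$\eta=\varepsilon=0$. There $U_{t,s}=\ee^{-i(t-s)h}$ and
$\phi_t(y,y\pm e_k)=\pm\bA_k(t,x)$, so that
\begin{gather*}
v_t=-\sum_k\bA_k(t,x)\,j_k\ ,\qquad\dot v_t=\sum_k\{E_\bA(t,x)\}_k\,j_k\ ,\\
u_t=\frac12\sum_k\bA_k(t,x)^2\,(T_k+T_k^*)\ .
\end{gather*}
Insert $v_s$ into (\ref{r}), use (\ref{isotropy}), and integrate by parts. As
$\sigma_\pp(0)=0$ and $\bA(t_0,x)=0$, this gives
\begin{equation}\label{kubo}
\cT(j_kr_t)=-\int_{t_0}^t\sigma_\pp'(t-s)\,\bA_k(s,x)\,\dd s
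=\{J_\pp(t,x)\}_k\ .
\end{equation}
Since $\bA(t,x)=-\int_{t_0}^tE_\bA(s,x)\,\dd s$ and
$J_\dd=-\sigma_\dd\bA$, we conclude from (\ref{kubo}) and (\ref{isotropy}) that
\begin{align*}
\cT\Big(\int_{t_0}^t\dot v_sr_s\,\dd s\Big)
&=\int_{t_0}^t\langle E_\bA(s,x),J_\pp(s,x)\rangle\,\dd s\ ,\\
\cT(u_tf)=\frac{\sigma_\dd}2\,|\bA(t,x)|^2
&=\int_{t_0}^t\langle E_\bA(s,x),J_\dd(s,x)\rangle\,\dd s\ ,\\
\cT(v_tr_t)=-\langle\bA(t,x),J_\pp(t,x)\rangle
&=\int_{t_0}^t\langle E_\bA(s,x),J_\pp(t,x)\rangle\,\dd s\ .
\end{align*}
Integrate over $x$ and use (\ref{exact}). The first line gives (p), the second
gives (d), and the third gives ($\mathbf{Q}$) and ($\mathbf{P}$). Theorem
\ref{joule} is proved.

\subsection{Transport Coefficients and Currents}\label{proofohm}

Let $\Pi$ be multiplication by $y\mapsto\mathbf{1}_Q(x+\varepsilon y)$, and put
\[
j_k^Q:=i(\Pi T_k-T_k^*\Pi)\ ,\qquad n_k^Q:=\Pi T_k+T_k^*\Pi\ .
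\]
These families are admissible, and their row $0$ vanishes for large $|x|$. At
$\varepsilon=0$ they equal $\mathbf{1}_Q(x)j_k$ and
$\mathbf{1}_Q(x)(T_k+T_k^*)$. At $p=(\eta,l^{-1},0,\omega)$ their second
quantizations are the sums of $I_{y,k}$ and of $P_{y,k}$ over $y\in\Lambda_l$.
Note also that $|\Lambda_l|/l^d$ tends to the volume of $Q$.

\medskip\noindent\emph{Proof of Theorem \ref{coeff}.} By (\ref{states}) and
cyclicity of the trace,
\[
\{\Xi_{\pp,l}(t)\}_{k,q}=\int_0^t
\frac{\Tr\big(j_q^Q\ee^{-ish}\,i[f,j_k^Q]\,\ee^{ish}\big)}{|\Lambda_l|}\,\dd s\ ,
\qquad\{\Xi_{\dd,l}\}_{k,k}=\frac{\Tr(n_k^Qf)}{|\Lambda_l|}\ .
\]
By Proposition \ref{limit} and (\ref{isotropy}), the two quotients tend to
$\delta_{k,q}\sigma_\pp'(s)$ and $\sigma_\dd$, for every $s$ and every
$\omega\in\tilde\Omega$. They are bounded uniformly in $s,l,\omega$, since
$j_q^Q$ and $n_k^Q$ have trace norm at most $2|\Lambda_l|$. Dominated
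convergence gives the locally uniform convergence in $t$ and the convergence of
the expectations.

\medskip\noindent\emph{Proof of Theorem \ref{ohm}.} The matrix $f$ is symmetric
and $j_k^Q$ is antisymmetric, so $\mathbb{J}_{\mathrm{th}}=0$. Take
$\bA=\bar\bA$ in Section \ref{sectraces}. Then
$\{\mathbb{J}_\pp(t)\}_k=\eta|\Lambda_l|^{-1}\Tr(j_k^Qr_t)$, and $r_t$ is norm
continuous in $\eta$. The derivative at $\eta=0$ is thus
$|\Lambda_l|^{-1}\Tr(j_k^Qr_t)|_{\eta=0}$. By Proposition \ref{limit} and
(\ref{kubo}), it tends to
$w_k\int_{t_0}^t\sigma_\pp(t-s)\mathcal{E}_s\,\dd s$. Lastly,
\[
\partial_\eta\{\mathbb{J}_\dd(t)\}_k\big|_{\eta=0}
=-\frac1{|\Lambda_l|}\sum_{y\in\Lambda_l}
\phi_t^{\bar\bA_l}(y,y+e_k)\,\varrho(P_{y,k})
=-\mathcal{A}_tw_k\{\Xi_{\dd,l}\}_{k,k}+\mathcal{O}(l^{-1})\ ,
\]
because the phase equals $\mathcal{A}_tw_k$ on all but $\mathcal{O}(l^{d-1})$
of these bonds. Theorem \ref{coeff} (d) and
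$-\mathcal{A}_t=\int_{t_0}^t\mathcal{E}_s\,\dd s$ complete the proof.

\end{document}
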